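# Exact adaptive $L_r$ rates for intensity estimation under dominating mixed smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akakpo's hyperbolic wavelet estimator is known to be minimax over bounded mixed Besov balls $S^\alpha_{p,q}B$ for $L_2$ loss when $\alpha>(1/p-1/2)_+$ and $p\le q$. We construct an estimator of near-linear cost that satisfies a stronger oracle inequality. It is minimax up to constants simultaneously for all $\alpha>0$, all $0<p,q\le\infty$ and all $L_r$ losses with $1\le r\le2$. The same holds for $2<r<\infty$ outside one explicit region of low smoothness, where a power of $\log n$ remains undetermined. Several of the rates have no univariate counterpart. For example, for $p=q=1$ and $\alpha\le1/2$, the minimax total variation risk has order $(\log\log n/n)^{\alpha/(2\alpha+1)}$ in every dimension $d\ge2$.

## 1. Setting and known results

**Observations.** Let $d\ge2$. We estimate $s:[0,1]^d\to[0,H]$ from a random measure $M$. As in [1], the bound $H$ is known.

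- In the *density model*, $M$ is the empirical measure of $n$ independent observations with density $s$.
- In the *Poisson model*, $nM$ is a Poisson process with intensity $ns$. This includes the jumps of a continuously observed Lévy process in a rectangle away from the origin.

In both models, for bounded $g$ and $x>0$, Bernstein's inequality holds with $C_B=2$:
$$
\mathbb P\Big(\int g\,dM-\int gs>x\Big)\le\exp\Big(-\frac{nx^2}{C_B(H\|g\|_2^2+x\|g\|_\infty)}\Big).\tag{1}
$$
Our upper bounds use no other property of $M$.

**Wavelets.** Fix an orthonormal basis $(\psi_{j,k})_{j\ge0,\,1\le k\le n_j}$ of $L_2[0,1]$, with $n_j\asymp2^j$, such that:

- $|\psi_{j,k}|\le K2^{j/2}\mathbf 1_{I_{j,k}}$, where $I_{j,k}=\{x\in[0,1]:|x-k/n_j|\le K2^{-j}\}$;
- the constants lie in the span of the $\psi_{0,k}$;
- the basis is unconditional in $L_u[0,1]$ for $1<u<\infty$.

The Haar basis and the bases of [5] qualify.

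For $j\in\mathbb N_0^d$, the *block* $\nabla_j$ indexes the tensor products $\Psi_\lambda=\bigotimes_i\psi_{j_i,k_i}$, which are supported in the rectangles $I_\lambda=\prod_iI_{j_i,k_i}$. The block has *level* $\ell=|j|=\sum_i j_i$ and size $N_j\asymp2^\ell$. Its rectangles have bounded overlap. There are $\asymp(\ell+1)^{d-1}$ blocks of level $\ell$.

Put $\Phi_\lambda=2^{-\ell/2}\Psi_\lambda$, so that $|\Phi_\lambda|\lesssim\mathbf 1_{I_\lambda}$. For an array $a$, write $Ta=\sum a_\lambda\Phi_\lambda$ and let $a_j$ be its restriction to $\nabla_j$. The norms $\|a_j\|_u$ refer to the measure $\mu(E)=2^{-\ell}\#E$ on $\nabla_j$. For $s=Ta$ set
$$
\|s\|_{\alpha,p,q}=\big\|\big(2^{\alpha|j|}\|a_j\|_p\big)_j\big\|_{\ell_q}.
$$
Let $\mathcal S$ consist of all $s$ with $0\le s\le H$ and $\|s\|_{\alpha,p,q}\le R$, and with $\int s=1$ in the density model. These are the classes of [1]. For sufficiently regular wavelets, $\|\cdot\|_{\alpha,p,q}$ is the Besov norm of dominating mixed smoothness.

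Throughout, we write
$$
L=\log n,\quad m=L^{d-1},\quad\theta=\frac1{2\alpha+1},\quad\beta=\frac{\alpha}{2\alpha+1},\quad P=(2\alpha+1)p,\quad Q=(2\alpha+1)q.
$$
Rates refer to the norm of the error, not to its square.

**Known results.** The main theorem of [1] is an $L_2$ oracle inequality over a family of "pyramidal" models. For $p<\infty$ and $P>2$, that is $\alpha>(1/p-1/2)_+$, it gives the adaptive rate
$$
n^{-\beta}m^{1/2-1/\max(P,Q)}.
$$
The same paper identifies the minimax $L_2$ rate $n^{-\beta}m^{1/2-1/Q}$ for $\min(P,Q)>2$. The two agree only when $p\le q$. These results extend those of Neumann [12] in white noise.

In regression with $P>2$, Suzuki [13] gives the $L_2$ lower bound $n^{-\beta}m^{(1/2-1/Q)_+}$. Neural network estimators attain it up to logarithmic factors [13, 15]. Mayer and Ullrich [11] determined the entropy numbers for small mixed smoothness, complementing the results surveyed in [8]. Entropy bounds give non-adaptive $L_2$ rates through [14]. Kernel estimators on a mixed Sobolev class of known smoothness are studied in [4]. The powers of $n$ below are those of the univariate theory [7, 9].

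## 2. The estimator and the results

Write $s=Ta$. Then $|a_\lambda|\le K_1H$, where $K_1$ depends only on the basis and $d$. Let $y_\lambda$ be $2^{\ell/2}\int\Psi_\lambda\,dM$ truncated to $[-K_1H,K_1H]$. Let $\gamma$ be a sufficiently large constant, depending only on the basis, $d$ and $C_B$. For integers $t\ge0$ put
$$
\varepsilon=\gamma\sqrt{H/n},\qquad\sigma_\ell=\varepsilon2^{\ell/2},\qquad\rho_t=2^{-4^t},\qquad\kappa_{\ell,t}=\lfloor(\ell+1)4^{-t}\rfloor.
$$

For each direction $i\le d$, list $\nabla_j$ lexicographically with $k_i$ varying fastest. Cut the list into consecutive pieces of length $(\kappa_{\ell,t}+1)/\rho_t$, the last possibly shorter. These pieces are the *$t$-runs*. Each index lies in $d$ of them, one per direction.

Say that $\lambda$ has *class* $t$ if $2^{t+1}\sigma_\ell<|y_\lambda|\le2^{t+2}\sigma_\ell$.

> **Rule.** Keep an index of class $t$ if one of its $t$-runs contains more than $2\kappa_{\ell,t}$ indices of class $t$. Discard all other indices.

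Set $\hat a_\lambda=y_\lambda$ on kept indices and $\hat a_\lambda=0$ elsewhere. The estimator $\hat s$ is $T\hat a$ truncated to $[0,H]$. It does not depend on $\alpha,p,q,R$ or the loss.

Only levels with $2^\ell\lesssim Hn$ can contribute. For fixed $H$, computing $\hat a$ takes $O(n\log^dn)$ operations and wavelet evaluations (on average, in the Poisson model).

For a finite index set $S$, put $S_j=S\cap\nabla_j$ and $\Lambda_j(S)=1+\log(N_j/\#S_j)$, with $\Lambda_j(S)=0$ if $S_j$ is empty.

**Theorem 1 (oracle inequality).** Assume (1). Let $1\le r<\infty$ and $v=\min(r,2)$. Then
$$
\big(\mathbb E\|\hat s-s\|_r^2\big)^{1/2}\le C\inf_S\Big(\sum_j\Big[\|a_j\mathbf 1_{S^c}\|_r+\sigma_{|j|}\,\mu(S_j)^{1/r}\Lambda_j(S)^{1/2}\Big]^v\Big)^{1/v}+C\sqrt{\frac Hn},
$$
where $C$ depends only on $r$, $d$, $C_B$ and the basis. In particular, if $s_S$ is the projection of $s$ on the wavelets indexed by $S$, then
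$$
\mathbb E\|\hat s-s\|_2^2\le C\inf_S\Big\{\|s-s_S\|_2^2+\frac Hn\sum_j\#S_j\,\Lambda_j(S)\Big\}+\frac{CH}n.\tag{2}
$$

The infimum is over all finite sets. On the pyramidal models of [1], the sum in (2) is $O(\#S)$, as we check in Section 4. So for observed $M$ and orthonormal wavelets, (2) implies the bound of [1, Theorem 1].

To state the rates, put
$$
U=(L/n)^\beta\,m^{(1/P-1/Q)_+},\qquad V=n^{-\beta}m^{1/2-1/Q}.
$$
In case (S) below, put also $\nu=\alpha+1/2-1/p$ and $\zeta=(1/2-1/r)/\nu$.

**Theorem 2 (exact adaptive rates).** Let $\alpha>0$, $0<p,q\le\infty$, $1\le r<\infty$, $H>1$ and $R>\|1\|_{\alpha,p,q}$. In both models, as $n\to\infty$,
$$
\inf_{\tilde s}\sup_{s\in\mathcal S}\mathbb E\|\tilde s-s\|_r\ \asymp\ \sup_{s\in\mathcal S}\big(\mathbb E\|\hat s-s\|_r^2\big)^{1/2}\ \asymp\ \varphi_n
$$
in each of the following cases.

| Case | Conditions | $\varphi_n$ |
|---|---|---|
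| (D1) | $r<P$, $\ P>\min(2,Q)$ | $n^{-\beta}m^{(1/2-1/Q)_+}$ |
| (D2) | $r<P<2$, $\ P\le Q$ | $\big(\frac{\log L}{n}\big)^{\beta}m^{1/P-1/Q}$ |
| (D3) | $r<P=2\le Q$ | $\big(\frac{\log L}{n}\big)^{\beta}(m\log L)^{1/2-1/Q}$ |
| (C) | $r=P$ | $(U+V)\,L^{(1/P-1/Q)_+}$ |
| (S) | $r>P$, $\ \alpha\ge1/p$ | $(L/n)^{(1-\zeta)/2}\,m^{(1/r-\zeta/q)_+}$ |
| (B) | $r>P$, $\ \alpha<1/p$, $\ (d-1)\big(\frac12-\frac1{\min(P,Q)}\big)\le\beta$ | $U^{P/r}$ |

The only remaining case is $r>P$, $\alpha<1/p$, with the last condition of (B) violated. There both risks lie between $cU^{P/r}$ and $CV^{P/r}$.

The remaining case requires $r>P>2$. The table therefore covers all parameters when $r\le2$, when $r\le P$, or when $\alpha\ge1/p$.

**What is new.** For $r=2$, Theorem 2 removes both restrictions $p\le q$ and $P>2$ of [1]. For instance, if $p=2$, $q=1$ and $\alpha\le1/2$, the bound $n^{-\beta}(\log n)^{(d-1)\beta}$ of [1] becomes $n^{-\beta}$.

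The order in (D1) is the one predicted by the known entropy numbers. The contribution there is to attain it adaptively, for all these losses at once. To my knowledge, the exact rates in the other five rows are new for $d\ge2$, even when the smoothness is known. The logarithmic factor in the remaining case, and the loss $r=\infty$, are not settled here.

**Credit for methods.** The rule combines local blocks [10] with thresholds that depend on sparsity [2, 3]. Reducing the risk to a deterministic problem by a shrinkage property follows [6]. The main new tool is Lemma 5. It shows that counting in every direction limits the overlap between errors in different blocks.

## 3. Synthesis inequalities

Put $Ga=(\sum a_\lambda^2\mathbf 1_{I_\lambda})^{1/2}$. The following facts are classical in substance, and (c) is Temlyakov's inequality (see [8]). We include proofs for our setting.

**Lemma 1.** Let $a$ be finitely supported and $1\le u<\infty$.

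(a) $\|Ta\|_u\lesssim(\sum_j\|a_j\|_u^v)^{1/v}$, where $v=\min(u,2)$.

(b) If $u\ge2$, then $\|Ta\|_u\lesssim\|Ga\|_u$ and $\|\min(|Ta|,1)\|_u\lesssim\|\min(Ga,1)\|_u$.

(c) If $u<r<\infty$, then $\|Ta\|_r^r\lesssim\sum_jc_j^r$, where $c_j=2^{|j|(1/u-1/r)}\|a_j\|_u$.

*Proof.* (b) Use unconditionality in each variable to insert products of $d$ independent random signs. Khintchine's inequality, applied $d$ times, gives the first bound.

For the second, let $\Omega=\{Ga>1\}$. Let $\mathcal M$ be the strong maximal operator, which is bounded on $L_w$ for $1<w\le\infty$. Let $a'$ be the restriction of $a$ to the indices with $|I_\lambda\cap\Omega|\le|I_\lambda|/2$. Then $Ta=Ta'$ outside $\{\mathcal M\mathbf 1_\Omega>1/2\}$, a set of measure $\lesssim|\Omega|$. For $g\ge0$,
$$
\int(Ga')^2g=\sum (a'_\lambda)^2\int_{I_\lambda}g\le2\int_{\Omega^c}(Ga)^2\,\mathcal Mg.
$$
By duality $\|Ga'\|_u\lesssim\|\mathbf 1_{\Omega^c}Ga\|_u$. Now apply the first bound to $a'$.

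(a) For $u\ge2$, use (b) and the triangle inequality in $L_{u/2}$. For $u\le2$, interpolate between the triangle inequality at $u=1$ and orthogonality at $u=2$.

(c) Let $g_j=\sum_{\lambda\in\nabla_j}|a_\lambda|\mathbf 1_{I_\lambda}$. By bounded overlap, the iterated norm of $g_j$ with exponents $r_1,\dots,r_d\ge u$ is $\lesssim2^{-\sum_i j_i/r_i}\,2^{|j|/r}c_j$.

Given $j,j'$, apply Hölder's inequality in each variable with reciprocal exponents $1/r\pm\tau\operatorname{sgn}(j_i-j_i')$, where $\tau>0$ is small. This gives
$$
\|g_jg_{j'}\|_{r/2}\lesssim2^{-\tau|j-j'|_1}c_jc_{j'}.
$$
For an integer $k\ge r$ we have $(\sum g_j)^r\le(\sum g_j^{r/k})^k$. Expanding and applying Hölder's inequality,
$$
\int\Big(\sum g_j\Big)^r\le\sum_{j^1,\dots,j^k}\prod_{i<i'}\|g_{j^i}g_{j^{i'}}\|_{r/2}^{\frac r{k(k-1)}}\lesssim\sum_{j^1,\dots,j^k}\prod_ic_{j^i}^{r/k}\prod_{i<i'}2^{-\tau'|j^i-j^{i'}|_1}
$$
for some $\tau'>0$. Use $\prod_ic_{j^i}^{r/k}\le\sum_ic_{j^i}^r$ and sum the geometric factors. ∎

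By Fatou's lemma, (a) extends to infinite arrays with $Ta\in L_2$.

## 4. The structure of the error

Put $z=y-a$ and $e=\hat a-a$. Call a block *good* if, for every $t\ge0$, each $t$-run contains at most $\kappa_{\ell,t}$ elements of
$$
Z_t=\{\lambda:|z_\lambda|>2^t\sigma_\ell\}.
$$
Otherwise call it *bad*.

**Lemma 2.** $\mathbb E\big(\sum_{j\text{ bad}}\|e_j\|_\infty\big)^2\lesssim H/n$.

*Proof.* Let $F\subset\nabla_j$ have $k$ elements. We claim that
$$
\mathbb P(|z_\lambda|>x\text{ for all }\lambda\in F)\le\big(2\exp(-c\gamma^2x^2/\sigma_\ell^2)\big)^k.\tag{3}
$$
The event is empty if $x\ge2K_1H$. Otherwise, apply (1) with deviation $kx$ to the $2^k$ functions $g=2^{\ell/2}\sum_F\pm\Psi_\lambda$. They satisfy $\|g\|_2^2=k2^\ell$ and $\|g\|_\infty\lesssim2^\ell$. Since truncation only decreases $|z_\lambda|$, (3) follows.

Take $k=\kappa_{\ell,t}+1$. A $t$-run has at most $(3/\rho_t)^k$ subsets of size $k$. Hence, for large $\gamma$, the condition for $t$ fails with probability at most
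$$
dN_j\big(6\rho_t^{-1}\exp(-c\gamma^24^t)\big)^k\le dN_j2^{-10k4^t}.
$$
Since $k4^t\ge\max(\ell+1,4^t)$, summing over $t$ gives $\mathbb P(j\text{ bad})\lesssim2^{-4\ell}$.

An index of class $t$ is always kept if $4^t>\ell+1$. Therefore $|e_\lambda|\le|z_\lambda|+4\sigma_\ell\sqrt{\ell+1}$. By (3) with $k=1$, $\mathbb E\|e_j\|_\infty^4\lesssim2^\ell\sigma_\ell^4$. The Cauchy–Schwarz inequality gives
$$
\mathbb E\big[\|e_j\|_\infty^2\mathbf 1_{j\text{ bad}}\big]\lesssim2^{-\ell/2}H/n.
$$
Sum over $j$ with Minkowski's inequality. ∎

Call $E\subset\nabla_j$ *$t$-thin* if every $t$-run contains at most $4\kappa_{\ell,t}$ of its elements. Every set is $0$-thin, because $0$-runs have length at most $2(\ell+2)$. A nonempty $t$-thin set satisfies
$$
4^t\le\ell+1,\qquad\mu(E)\lesssim\rho_t+(\ell+1)2^{-\ell}\lesssim\rho_t^{1/2}.\tag{4}
$$

**Lemma 3.** In a good block:

(a) $\#\{\lambda:|\hat a_\lambda|>4x\}\le2d\,\#\{\lambda:|a_\lambda|>x\}$ for all $x>0$.

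(b) $\nabla_j$ has a partition into $t$-thin sets $E_{j,t}$, $t\ge0$, with $|e_\lambda|\le6\cdot2^t\sigma_\ell$ on $E_{j,t}$.

*Proof.* (a) Suppose that a $t$-run has more than $2\kappa_{\ell,t}$ indices of class $t$. At least half of them lie outside $Z_t$, and these satisfy $|a_\lambda|>2^t\sigma_\ell$. So the number of kept indices of class $t$ is at most $2d$ times the number of indices of class $t$ with $|a_\lambda|>2^t\sigma_\ell$. If $|\hat a_\lambda|>4x$, the class $t$ of $\lambda$ satisfies $2^t\sigma_\ell>x$. Sum over these $t$.

(b) Let $\chi_\lambda=\max(|z_\lambda|,|y_\lambda-\hat a_\lambda|/2)$, so that $|e_\lambda|\le3\chi_\lambda$. Put $E_{j,0}=\{\chi\le2\sigma_\ell\}$, and $E_{j,t}=\{2^t\sigma_\ell<\chi\le2^{t+1}\sigma_\ell\}$ for $t\ge1$.

For $t\ge1$, an element of $E_{j,t}$ either lies in $Z_t$ or is a discarded index of class $t$. A $t$-run contains at most $\kappa_{\ell,t}$ of the former and at most $2\kappa_{\ell,t}$ of the latter. ∎

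**Proof of Theorem 1.** Fix $S$ and a good block. By Lemma 3(b) and (4), every $F\subset\nabla_j$ satisfies
$$
\|e_j\mathbf 1_F\|_r^r\lesssim\sigma_\ell^r\sum_t2^{tr}\min(\mu(F),\rho_t^{1/2})\lesssim\sigma_\ell^r\,\mu(F)\,\Lambda_j(F)^{r/2}.
$$
Take $F$ to be $S_j$ together with the indices of the $2d\,\#S_j$ largest $|\hat a_\lambda|$ (all indices, if there are fewer). Then $\#S_j\le\#F\le(2d+1)\#S_j$. By Lemma 3(a),
$$
\#\{\lambda\notin F:|\hat a_\lambda|>4x\}\le2d\big(\#\{\lambda:|a_\lambda|>x\}-\#S_j\big)_+\le2d\,\#\{\lambda\notin S_j:|a_\lambda|>x\}.
$$
Integrating in $x$ bounds $\|\hat a_j\mathbf 1_{F^c}\|_r$, and hence $\|e_j\mathbf 1_{F^c}\|_r$, by $C\|a_j\mathbf 1_{S^c}\|_r$.

Thus $\|e_j\|_r$ is at most a constant times the bracket in the theorem. Since $|\hat s-s|\le|Te|$, Lemmas 1(a) and 2 finish the proof. ∎

**Comparison with pyramidal models.** A pyramidal model $S$ of [1] contains all levels below some $\ell_1\ge1$. It contains a proportion at most $\pi_k=(k+2)^{-d-2}2^{-k}$ of level $\ell_1+k$, and that level has $\lesssim(k+2)^{d-1}2^k\#S$ elements. By concavity of the logarithm within each level,
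$$
\sum_j\#S_j\,\Lambda_j(S)\lesssim\#S\Big(1+\sum_k(k+2)^{-3}\big(1+\log(1/\pi_k)\big)\Big)\lesssim\#S.
$$

## 5. Upper bounds in Theorem 2

From now on, constants may depend on all parameters except $n$.

### 5.1 Reduction to a deterministic problem

We may assume $p<\infty$. Indeed, $p=\infty$ belongs to (D1), and replacing it by a large finite $p$ enlarges the class, up to a change of radius, without changing $\varphi_n$.

Since $|a_\lambda|\lesssim1$, we have $\|a_j\|_r\lesssim2^{-\alpha\ell\min(1,p/r)}$. For large $C_1$, the levels $\ell>C_1L$ have $\hat a=0$ and contribute $O(1/n)$ to the loss. Bad blocks contribute $O(n^{-1/2})$ to the risk. Both terms are negligible.

Redefine $e$ to be zero on these blocks, and put
$$
f=Te,\qquad e_j^t=e_j\mathbf 1_{E_{j,t}},\qquad x_j=2^{\alpha\ell}\|e_j\|_p.
$$
Because $\hat s$ is truncated, it suffices to bound $\|\min(|f|,1)\|_r$.

There are $O(L)$ levels, each with $O(m)$ blocks. By Lemma 3 and (4), only $4^t\lesssim L$ occurs, and
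$$
\|x\|_{\ell_q}\lesssim1,\qquad\|e_j\|_\infty\lesssim\min(1,\sqrt L\,\sigma_\ell).\tag{5}
$$
Let $e'$ be a restriction of $e_j$ with $\|e'\|_\infty\lesssim h=\eta2^{\ell/2}$. Since $P-p=2\alpha p$, for $u\ge p$ we have
$$
\|e'\|_u^u\lesssim x_j^p2^{-\alpha p\ell}h^{u-p}=x_j^p\,\eta^{P-p}h^{u-P}.\tag{6}
$$

### 5.2 Two lemmas

**Lemma 4.** Fix $v,b,c,\tau>0$. Let $\xi_j=Ax_j2^{-c|j|}$ with $A>0$ arbitrary. Uniformly in $A$,
$$
\Big(\sum_{j:\,x_j>0}\big[x_j^b\min(\xi_j^\tau,\xi_j^{-\tau})\big]^v\Big)^{1/v}\lesssim m^{(1/v-b/q)_+}.
$$

*Proof.* If $vb\ge q$, bound the minimum by $1$. Otherwise decrease $\tau$ so that $\tau<b$ and $v(b+\tau)\le q$. By Hölder's inequality, level $\ell$ contributes to the sum at most
$$
Cm^{1-vb/q}\min_\pm\,(Am^{-1/q}2^{-c\ell})^{\pm v\tau}.
$$
The sum of these minima over $\ell$ is bounded uniformly in $A$. ∎

**Lemma 5 (overlap).** Let $E_j\subset\nabla_j$ be $t$-thin, for $j$ in a set of blocks of one level $\ell\le C_1L$. Put $O_j=\bigcup_{\lambda\in E_j}I_\lambda$ and $W=\sum_j\mathbf 1_{O_j}$. Then, for all $w>0$,
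$$
|\{W\ge w\}|\lesssim\frac1w\min\Big\{1,\ \frac{m\rho_t}w+\kappa_{\ell,t}2^{-cw^{1/d}}\Big\}\sum_j\mu(E_j).
$$

*Proof.* Write $\kappa=\kappa_{\ell,t}$. We may assume $\kappa\ge1$, since otherwise all the sets are empty. We have
$$
w\,|\{W\ge w\}|\le\sum_j\sum_{\lambda\in E_j}|I_\lambda\cap\{W\ge w\}|.\tag{7}
$$
This proves the bound with $1$ in place of the minimum. It therefore proves the lemma for bounded $w$.

Fix $\lambda\in E_j$ and another block $j'$. The two blocks have the same level, so some direction $i$ satisfies $\delta:=j'_i-j_i\ge|j'-j|_\infty/d$.

Consider a segment that crosses $I_\lambda$ in direction $i$. The rectangles of block $j'$ meeting it have their indices in $O(1)$ stretches of the $i$-th list, each of length $O(2^\delta)$. By thinness, $O(2^\delta\rho_t+\kappa)$ of these indices belong to $E_{j'}$. Each covers a proportion $O(2^{-\delta})$ of the segment. By Fubini's theorem,
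$$
|I_\lambda\cap O_{j'}|\lesssim|I_\lambda|\big(\rho_t+\kappa2^{-|j'-j|_\infty/d}\big).
$$

For large $w$, choose $\Delta\asymp w^{1/d}$ with $(2\Delta+1)^d\le w/2$. Wherever $W\ge w$, the blocks with $|j'-j|_\infty>\Delta$ contribute at least $w/2$ to $W$. Markov's inequality gives
$$
|I_\lambda\cap\{W\ge w\}|\lesssim\frac{|I_\lambda|}w\big(m\rho_t+\kappa2^{-\Delta/(2d)}\big).
$$
Insert this in (7). ∎

### 5.3 Case (D1)

Choose $\max(r,p,\min(2,Q))\le u<u'<P$, and put $\xi_j=x_j2^{-\alpha\ell}/\sigma_\ell$. By Hölder's inequality, (4) and (6),
$$
\|e_j^t\|_u\lesssim\rho_t^{(1/u-1/u')/2}\,2^t\sigma_\ell\min(1,\xi_j^{p/u'}).
$$
Sum over $t$ and use $\sigma_\ell\xi_j^\theta=\varepsilon^{1-\theta}x_j^\theta$ to get
$$
\|e_j\|_u\lesssim n^{-\beta}x_j^\theta\min\big(\xi_j^{-\theta},\xi_j^{p/u'-\theta}\big).
$$
Here $p/u'>\theta$. Lemmas 1(a) and 4, with $v=\min(u,2)$, give $\|f\|_u\lesssim n^{-\beta}m^{(1/v-1/Q)_+}$. This equals $\varphi_n$, because $\min(2,Q)\le v\le2$.

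### 5.4 Cases (D2) and (D3)

Here $p\le q$. Fix $t$, and put
$$
\eta=2^t\varepsilon,\qquad h_\ell=\eta2^{\ell/2},\qquad X=\eta^{1-\theta}m^{1/P-1/Q}.
$$
By (6) and Hölder's inequality, for $u\ge p$,
$$
\sum_{|j|=\ell}\|e_j^t\|_u^u\lesssim X^Ph_\ell^{u-P}.
$$
We split $Te^t$ by levels and apply Lemma 1(a) to each part.

- On the levels with $h_\ell>X$, take $u=\max(r,p)<P$. They contribute $O(X)$.
- If $P<2$, take $u=2$ on the other levels. They also contribute $O(X)$.
- If $P=2$, the levels with $h_\ell\le X/\sqrt m$ have squared $L_2$ norm $\lesssim\sum mh_\ell^2\lesssim X^2$. The levels with $X/\sqrt m<h_\ell\le X$ contain $O(m\log L)$ blocks. By (6), their squared $L_2$ norm is $\lesssim\eta^{2-p}(m\log L)^{1-p/q}$.

In both cases we obtain
$$
\|Te^t\|_r\lesssim(4^t/\log L)^\beta\varphi_n.
$$
The sum over $4^t\le C_2\log L$ is $O(\varphi_n)$.

For larger $t$, Hölder's inequality, (4) and (6) with $u=P$ give
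$$
\|Te^t\|_r\lesssim\sum_j\|e_j^t\|_r\lesssim L^d\rho_t^{(1/r-1/P)/2}\,2^tn^{-\beta}.
$$
If $C_2$ is large, these terms sum to $O(n^{-\beta})$.

### 5.5 Case (S)

Here $P>2$, $\nu\ge1/2$ and $\theta\nu=1/2-1/P$. It follows that $\theta<\zeta<1$.

Put $\eta=\varepsilon\sqrt L$ and $\xi_j=x_j2^{-\nu\ell}/\eta$. By (5) and (6), $\|e_j\|_P\lesssim x_j^\theta\eta^{1-\theta}$. By the inclusion $\ell_p\subset\ell_P$, also $\|e_j\|_P\le2^{\ell(1/p-1/P)}\|e_j\|_p$. Together these give
$$
2^{\ell(1/P-1/r)}\|e_j\|_P\lesssim\eta\,2^{\zeta\nu\ell}\min(\xi_j^\theta,\xi_j)=\eta^{1-\zeta}x_j^\zeta\min\big(\xi_j^{\theta-\zeta},\xi_j^{1-\zeta}\big).
$$
Lemmas 1(c) and 4 yield $\|f\|_r\lesssim\eta^{1-\zeta}m^{(1/r-\zeta/q)_+}\asymp\varphi_n$.

### 5.6 Cases (C), (B) and the remaining case

The last condition of (B) says exactly that $V\le U$. It is therefore enough to prove
$$
\|\min(|f|,1)\|_r^r\lesssim(U+V)^P\times\begin{cases}L^{(1-p/q)_+},&r=P,\\1,&r>P.\end{cases}\tag{8}
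$$

**Suppose $P\le r\le2$.** Lemma 1(a) and (5) give
$$
\|f\|_r^r\lesssim\sum_jx_j^p\,2^{-\alpha p\ell}\min(1,\sqrt L\,\sigma_\ell)^{r-p}.
$$
If $r=P$, the weight of each $x_j^p$ is $O((L/n)^{\alpha p})$, and $\sum_j x_j^p\lesssim(mL)^{(1-p/q)_+}$.

If $r>P$, the weights decay geometrically on both sides of the level $2^\ell\asymp n/L$, where they have order $(L/n)^{\alpha p}$. On each level, $\sum x_j^p\lesssim m^{(1-p/q)_+}$. This proves (8) in both cases.

**Suppose $r\ge\max(P,2)$.** Let $\phi(x)=x$ if $r=P$, and $\phi(x)=\min(x,1)$ if $r>P$. By Lemma 1(b), it suffices to bound $\|\phi(Ge)\|_r$.

For integers $t,k\ge0$ put
$$
\eta=6\cdot2^{t-k}\varepsilon,\qquad h_\ell=\eta2^{\ell/2},\qquad E_j=\{\lambda\in E_{j,t}:h_\ell/2<|e_\lambda|\le h_\ell\}.
$$
As $t$ and $k$ vary, these sets partition the support of $e$. They are $t$-thin, and Markov's inequality gives $\mu(E_j)\lesssim x_j^p\eta^{P-p}h_\ell^{-P}$.

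Let $W_\ell$ be the function of Lemma 5 for these sets at level $\ell$. Let $X_\ell$ be the $\ell_q$ norm of $(x_j)_{|j|=\ell}$. Let $w$ range over the powers of two with $1\le w\lesssim m$.

Remove from level $\ell$ the $\lfloor w/2\rfloor$ blocks with the largest $x_j$. The other blocks satisfy
$$
\sum x_j^p\lesssim X_\ell^p\,m^{(1-p/q)_+}w^{-(p/q-1)_+}.
$$
For $p\le q$ this is Hölder's inequality. For $p>q$ it follows from $x_j\lesssim X_\ell w^{-1/q}$.

These blocks contribute at least $w/2$ wherever $W_\ell\ge w$. Apply Lemma 5 to them, and use $\min(1,b+b')\le b^\tau+(b')^\tau$ for $0<\tau\le1$. With $\omega=P/2-\max(1,p/q)$, we obtain
$$
|\{W_\ell\ge w\}|\lesssim\Gamma\,X_\ell^p\,(\sqrt w\,h_\ell)^{-P},\tag{9}
$$
where
$$
\Gamma=\Big(\frac{4^{t-k}}n\Big)^{\alpha p}m^{(1-p/q)_+}\,w^\omega\Big[\Big(\frac{m\rho_t}w\Big)^\tau+\Big(\frac L{4^t}\Big)^\tau2^{-c\tau w^{1/d}}\Big].
$$

We have $W_\ell\le2\sum_ww\mathbf 1_{\{W_\ell\ge w\}}$, and $h_\ell$ grows geometrically. Hence
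$$
Ge\lesssim\sum_{t,k,w}\max_\ell\sqrt w\,h_\ell\mathbf 1_{\{W_\ell\ge w\}}.
$$
Since $\phi$ is increasing and subadditive, (9) gives
$$
\|\phi(Ge)\|_r\lesssim\sum_{t,k,w}\Gamma^{1/r}\Big(\sum_\ell X_\ell^p\,\frac{\phi(\sqrt w\,h_\ell)^r}{(\sqrt w\,h_\ell)^P}\Big)^{1/r}.
$$
If $r=P$, the inner sum is $O(L^{(1-p/q)_+})$ by Hölder's inequality. If $r>P$, it is $O(1)$, because the fraction decays geometrically on both sides of $\sqrt w\,h_\ell=1$.

It remains to show that $\sum\Gamma^{1/r}\lesssim(U+V)^{P/r}$. Choose $\tau<\alpha p/d$, and also $\tau<\omega$ if $\omega>0$. We treat the two terms of the bracket separately.

- For the second term, the sums over $k$ and $w$ converge. The sum over $t$ is dominated by $4^t\asymp L$. The total is $O(U^{P/r})$.
- For the first term, the sums over $k$ and $t$ converge. If $\omega>0$, the sum over $w$ is dominated by $w\asymp m$, and the total is $\lesssim(n^{-\alpha p}m^{P/2-p/q})^{1/r}=V^{P/r}$. If $\omega\le0$, the total is $\lesssim(n^{-\alpha p}m^{(1-p/q)_++\tau})^{1/r}\le U^{P/r}$.

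This proves (8) and completes the upper bounds. ∎

## 6. Lower bounds in Theorem 2

### 6.1 A general construction

All levels used below satisfy $\ell\asymp L$. Call a block *balanced* if $j_i\ge\ell/(2d)$ for all $i$. Each level has $\asymp m$ balanced blocks. If $D\subset[0,1]^d$ is a cube of side at least $2^{-\ell/(4d)}$, a balanced block has $\asymp2^\ell|D|$ rectangles inside $D$.

A *group* consists of such a cube $D$ and some balanced blocks. In each of these blocks we choose $k_j\ge1$ disjoint *cells*. Each cell contains $b_j\ge1$ indices with $I_\lambda\subset D$, and $k_jb_j\asymp2^\ell|D|$. Put
$$
\mu_j=k_j2^{-\ell},\qquad h_j=\big(2^\ell\log(2b_j)/n\big)^{1/2},\qquad\mathcal H=\sum_jk_j\log(2b_j).
$$
Up to constants, $\mu_j$ can be prescribed anywhere in $[2^{-\ell},|D|]$, and then $b_j\asymp|D|/\mu_j$. Also $\mathcal H\to\infty$, since $k_jb_j\to\infty$.

Independently in each cell, choose an index and a sign uniformly. For a small fixed $c_0\le1/10$, form
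$$
g=c_0\sum_jh_j\sum_{\text{cells of }j}\pm\Phi_\lambda.
$$
Every outcome satisfies $\int g=0$ and $\|g\|_2^2=c_0^2\mathcal H/n$.

We use two kinds of group, each with an amplitude $A$ and a volume $v$.

- A *single* group has one block. Put $A=h_j$ and $v=\mu_j$.
- A *spread* group has $A^2=\sum_jh_j^2/b_j$ and $v=|D|$. It is required to satisfy $\max_jh_j\lesssim A$.

For both kinds,
$$
\|g\|_2^2\asymp A^2v,\qquad|\operatorname{supp}g|\lesssim v,\qquad\mathbb E\|g\|_4^4\lesssim A^4v.\tag{10}
$$
Only the last bound for a spread group needs an argument. At a given point, the contributions of the blocks are independent and symmetric. That of block $j$ is $O(h_j)$, and is nonzero with probability $O(1/b_j)$. The fourth moment of their sum is therefore $\lesssim A^4+\sum h_j^4/b_j\lesssim A^4$.

**Lemma 6.** Take groups in disjoint cubes $D_i$. Suppose that every possible function $1+\sum_ig_i$ belongs to $\mathcal S$ and is at least $1/2$. Then the minimax risk is $\gtrsim(\sum_iA_i^rv_i)^{1/r}$.

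*Proof.* We first apply a weighted Gilbert–Varshamov argument to one group. Fix an outcome $g'$. Let $Y$ be the sum of $\log(2b_j)$ over the cells where $g$ and $g'$ agree. Then $\|g-g'\|_2^2\ge2c_0^2(\mathcal H-Y)/n$, and
$$
\mathbb E\exp(Y)=\prod_{\text{cells}}\Big(2-\frac1{2b_j}\Big)\le\exp(3\mathcal H/5).
$$
Thus $\mathbb P(Y>4\mathcal H/5)\le\exp(-\mathcal H/5)$.

At least half of the outcomes satisfy $\|g\|_4^4\le2\mathbb E\|g\|_4^4$. Greedy selection among them gives a set $\mathcal G$ of at least $\frac12\exp(\mathcal H/5)$ outcomes, with $\|g-g'\|_2^2\gtrsim A^2v$ for distinct members.

By (10) and Hölder's inequality, distinct members satisfy $\|g-g'\|_r\gtrsim Av^{1/r}$. Here we use the $L_4$ bound if $r<2$ and the support bound if $r\ge2$.

Now draw the $g_i$ independently and uniformly from the sets $\mathcal G_i$. In both models, the Kullback–Leibler divergence between the laws under $s$ and $s'\ge1/2$ is at most $2n\|s-s'\|_2^2$. Conditionally on the other groups, the divergences between the choices of $g_i$ are thus at most $8c_0^2\mathcal H_i$.

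By Fano's inequality, for large $n$, every test of $g_i$ errs with probability at least $1/2$. Hence, for any estimator $\tilde s$, the event
$$
\Omega_i=\Big\{\int_{D_i}|\tilde s-s|^r\ge w_i\Big\},\qquad w_i=cA_i^rv_i,
$$
has probability at least $1/2$. Finally,
$$
\|\tilde s-s\|_r\ge\Big(\sum w_i\mathbf 1_{\Omega_i}\Big)^{1/r}\ge\Big(\sum w_i\Big)^{1/r-1}\sum w_i\mathbf 1_{\Omega_i}.
$$
Take expectations. ∎

In each configuration below, $\asymp J$ blocks are used in total, each in only one group, and
$$
2^{\alpha\ell}h_j\mu_j^{1/p}\asymp J^{-1/q}.\tag{11}
$$
The perturbation $\sum g_i$ then has Besov norm $O(c_0)$. We also check that its supremum norm is $O(c_0)$. Since $H>1$ and $R>\|1\|_{\alpha,p,q}$, Lemma 6 applies for small $c_0$. When two choices of a parameter are offered, we take the one giving the larger bound.

### 6.2 The cases $r\le P$

We arrange that $\log(2b_j)\asymp\Lambda$ in all the blocks used. Define $\ell_*$ and $h_*$ by
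$$
2^{\ell_*}=(n/\Lambda)^\theta J^{-2/Q},\qquad h_*=(\Lambda/n)^\beta J^{-1/Q}.
$$
We link $\mu_j$ to the level by $\mu_j^{1/P}\asymp2^{-(\ell-\ell_*)/2}$. Then (11) holds, and $h_j\mu_j^{1/P}\asymp h_*$.

**(D1).** Use one spread group in the unit cube, on one level. Take $b_j=1$, $\mu_j\asymp1$, $\Lambda=1$ and $J\in\{1,m\}$. The lower bound is $A\asymp h_*J^{1/2}=n^{-\beta}J^{1/2-1/Q}$.

**(D2).** Use one spread group in the unit cube, on one level. Take $J=m$, $\mu_j\asymp1/m$ and $\Lambda=\log L$. Then $A\asymp h_j\asymp h_*m^{1/P}=\varphi_n$.

**(D3).** Use one spread group in the unit cube, with $J=m\log L$ and $\Lambda=\log L$. Take all balanced blocks on the levels with $\sqrt m\le2^{\ell-\ell_*}\le m$. Since $P=2$, we have $b_j\asymp2^{\ell-\ell_*}$ and $h_j^2/b_j\asymp h_*^2$. Thus $A\asymp h_*\sqrt J=\varphi_n$, and $h_j\lesssim h_*\sqrt m\lesssim A$ as required.

**(C).** Use levels in $[\ell_*+\tau L,\ell_*+2\tau L]$, for a small fixed $\tau>0$. There are two configurations.

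1. Take single groups in disjoint cubes of side $\asymp1/L$, with $\Lambda=L$ and $J\in\{1,L^d\}$. Lemma 6 gives $h_*J^{1/P}$. The better choice of $J$ yields $UL^{(1/P-1/Q)_+}$.

2. Take $k=1$ or $k\asymp L$ levels, with $\Lambda=1$ and $J=km$. On each level, form one spread group from all balanced blocks, with $b_j=1$ and $|D|\asymp\mu_j$. The cubes have sides at most $n^{-c}$, so they can be placed disjointly. For small $\tau$ their sides exceed $2^{-\ell/(4d)}$. Each group has $Av^{1/P}\asymp h_*\sqrt m$, so Lemma 6 gives $Vk^{1/P-1/Q}$. The better choice of $k$ yields $VL^{(1/P-1/Q)_+}$.

In all the configurations of this subsection, $h_j\le n^{-c}$ and there are $O(L^d)$ blocks. The perturbation therefore tends to zero uniformly.

### 6.3 The cases $r>P$

Use single groups on one level, in disjoint cubes of side $\asymp1/L$, with $J\in\{1,m\}$. In both choices below, $\log(2b_j)\asymp L$, (11) holds and $h_j\lesssim1$. Since the cubes are disjoint, the perturbation is uniformly $O(c_0)$.

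**If $\alpha\ge1/p$,** take $k_j=1$ and $2^{\nu\ell}\asymp(n/L)^{1/2}J^{-1/q}$. The bound $h_j\lesssim1$ follows from $\nu\ge1/2$. Lemma 6 gives
$$
J^{1/r}h_j2^{-\ell/r}\asymp(L/n)^{(1-\zeta)/2}J^{1/r-\zeta/q}.
$$
This is the rate (S).

**If $\alpha<1/p$,** take $2^\ell\asymp n/L$ and $\mu_j\asymp2^{-\alpha p\ell}J^{-p/q}$. This is admissible because $0<\alpha p<1$. Now $h_j\asymp1$, and Lemma 6 gives
$$
(J\mu_j)^{1/r}\asymp\big((L/n)^{\alpha p}J^{1-p/q}\big)^{1/r}.
$$
The better choice of $J$ yields $U^{P/r}$. This covers (B) and the remaining case, and completes the proof of Theorem 2. ∎
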